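\documentclass[a4paper,10pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{\textsc{Theorem}}
\newtheorem{maincor}{\textsc{Corollary}}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathfrak P}
\newcommand{\ispec}{\iota_{\mathrm{spec}}}
\newcommand{\iMor}{\iota_{\mathrm{Mor}}}
\newcommand{\trasp}[1]{{#1}^{\mathsf T}}
\DeclareMathOperator{\spfl}{sf}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\rge}{rge}

\title{Linear instability in non-autonomous Lagrangian systems\\
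through the sign of a determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Portaluri, Wu and Yang extended Poincar\'e's instability criterion to periodic
orbits of time-periodic Lagrangians that need not be convex in the velocity.
Their criterion involves only the orientation character of the orbit and the
parity of its spectral index plus the dimension.

We give a short proof of the full theorem, degenerate orbits included, by
following the sign of one real $2n\times2n$ determinant. Apart from the basic
properties of the spectral flow, the tools are integration by parts and linear
algebra.
\end{abstract}

\section{Introduction}

The link between the variational type of a closed orbit and its stability goes
back to Poincar\'e: a non-degenerate minimizing closed geodesic on an oriented
surface is hyperbolic. Treschev \cite{Tre88} replaced minimality by a parity
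condition on the Morse index. For Legendre convex Lagrangians, results of this
kind follow from Hill's formula, which expresses $\det(\PP-I)$, where $\PP$ is
the linearized Poincar\'e map, through a regularized determinant of the Hessian.
Bolotin and Treschev \cite{BT10} give a full account, which includes degeneracies
caused by symmetries. Hu and Sun \cite{HS10} removed the non-degeneracy hypothesis
for closed geodesics. Hu, Portaluri and Yang \cite{HPY19} treated semi-Riemannian
closed geodesics, for which the Morse index is infinite and a spectral flow takes
its place.

The criterion for possibly degenerate orbits of possibly non-convex Lagrangians is
due to Portaluri, Wu and Yang \cite{PWY21}. Their proof converts the spectral flow
into a Maslov index by the index theorem of \cite{HS09}. It computes a correction
term through three successive deformations of the leading coefficient of the
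Jacobi equation, which lead back to a computation in \cite{HPY19}. It then passes
to a second Maslov-type index, whose parity is related to stability.

The work closest in method to this note is that of Portaluri and Wu \cite{PW20},
which builds on \cite{MPP05}. Using one-forms with values in the trace class, they
identify the spectral flow of a Morse--Sturm system with the Brouwer degree of a
complexified determinant, and they apply this to instability.

The proof below needs no integer-valued index theorem, Maslov index, degree,
infinite determinant or perturbation to general position. Two observations make
this possible. First, the sign of $\det(\PP-I)$ makes sense for equations that are
not selfadjoint. We may therefore divide the Jacobi equation by its leading
coefficient, after which the indefiniteness and the time dependence of that
coefficient play no role. Second, a single Wronskian identity both ties this sign
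to the parity of the spectral flow and deals with degenerate orbits.

\subsection{Setting of the problem and main result}

Let $(M,\langle\cdot,\cdot\rangle)$ be an $n$-dimensional Riemannian manifold
without boundary, let $T>0$ and put $\T=\R/T\Z$. We consider a smooth function
$L\colon\T\times TM\to\R$ such that
\begin{itemize}
\item[\textbf{(N1)}] the fiberwise Hessian $\nabla_{vv}L(t,q,v)$ is everywhere
non-degenerate;
\item[\textbf{(N2)}] each function $v\mapsto L(t,q,v)$ is a polynomial of degree
at most two.
\end{itemize}
The spectral index $\ispec(x)$ and the linearized Poincar\'e map $\PP$ of a
periodic orbit $x$ are recalled in Section~\ref{sec:index}.

\begin{mainthm}\label{thm:main}
Assume (N1) and (N2). A $T$-periodic solution $x$ of the Euler--Lagrange equation
of $L$ is linearly unstable in each of the following cases:
\begin{itemize}
\item[] \textbf{\textup{(OR)}} $x$ preserves orientation and $\ispec(x)+n$ is odd;
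\item[] \textbf{\textup{(NOR)}} $x$ reverses orientation and $\ispec(x)+n$ is even.
\end{itemize}
In fact, $\PP$ then has a real eigenvalue greater than $1$, or a Jordan block of
size at least two with eigenvalue $1$.
\end{mainthm}

The first assertion is \cite[Theorem~1]{PWY21}. The last sentence records the type
of instability that the proof produces. As in \cite{PWY21}, the convex case can be
stated in terms of the Morse index.

\begin{maincor}\label{cor:convex}
If moreover $\nabla_{vv}L$ is positive definite, Theorem~\ref{thm:main} holds with
the Morse index $\iMor(x)$ in place of $\ispec(x)$.
\end{maincor}

\begin{rem}
The proof consists of three lemmas. Each is proved in full, and each has
antecedents.

The factor $(-1)^n\det A$ in Lemma~\ref{lem:large} is the one in Hill's formula
\cite{BT10}, where a multiplier greater than $1$ is also deduced from
$\det(\PP-I)<0$. Switching off the lower order terms for large $s$ is an idea used
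in \cite{PWY21}, there within the class of selfadjoint equations.

Part (i) of Lemma~\ref{lem:zero} is the classical equality of the analytic and
geometric multiplicities of an eigenvalue; see for instance
\cite[Theorem~5.1]{HLWZ18}. Part (ii) adapts the idea of Hu and Sun
\cite[Lemma~3.2]{HS10} of perturbing a stable symplectic matrix in a definite
direction.

Lemma~\ref{lem:parity} is a real, modulo two counterpart of the degree formulas of
\cite{MPP05,PW20}. Similar sign formulas are known for the
Fitzpatrick--Pejsachowicz parity of paths of Fredholm operators; see \cite{SSW26}
and the references there.
\end{rem}

The contents of the note are listed below.

\tableofcontents

\subsection*{Notation}
\begin{itemize}
\item A prime denotes the Levi-Civita covariant derivative along $x$, both for
vector fields and for fields of endomorphisms. Periodic means $T$-periodic.
\item $I$ is the identity, $\trasp S$ and $\rge S$ are the transpose and the range
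of a linear map $S$, and $\|\cdot\|_\infty$ is the maximum over $\T$ of the
operator norm.
\item $\sign$ is the sign of a nonzero real number and $\spfl$ is the spectral
flow. The two properties (S1) and (S2) of $\spfl$ that we use are stated in
Appendix~\ref{sec:sf}.
\end{itemize}

\section{Variational framework and Jacobi equations}\label{sec:framework}

This section and the next one fix the definitions. Let $x$ be a periodic solution
of the Euler--Lagrange equation, and let $\mathcal H(x)$ be the Hilbert space of
periodic $H^1$ vector fields along $x$. Parallel transport once around $x$ is an
orthogonal map $A$ of $T_{x(0)}M$. The orbit preserves orientation if $\det A=1$
and reverses it if $\det A=-1$.

By (N2), the action $\mathbb E(y)=\int_0^TL(t,y,y')\,dt$ is twice differentiable on
the manifold of $H^1$ loops. Its Hessian at $x$ has the form
\[
d^2\mathbb E(x)[\xi,\eta]=\int_0^T\big[\langle P\xi'+Q\xi,\eta'\rangle
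+\langle\trasp Q\xi'+R\xi,\eta\rangle\big]\,dt .
\]
Here $P,Q,R$ are smooth periodic fields of endomorphisms along $x$, the fields $P$
and $R$ are symmetric, and $P=\nabla_{vv}L(t,x,x')$ is invertible by (N1). Nothing
else about $L$ will be used.

For $(s,\lambda)\in\R^2$ we define a symmetric form on $\mathcal H(x)$ by
\begin{equation}\label{eq:forms}
\mathcal I_{s,\lambda}[\xi,\eta]=d^2\mathbb E(x)[\xi,\eta]
+s\int_0^T\langle P\xi,\eta\rangle\,dt+\lambda\int_0^T\langle\xi,\eta\rangle\,dt .
\end{equation}
These forms are Fredholm. Indeed, $\eta\mapsto P^{-1}\eta$ is an automorphism of
$\mathcal H(x)$, and $\mathcal I_{s,\lambda}[\xi,P^{-1}\eta]$ differs from the
$H^1$ scalar product by terms in which $\xi$ or $\eta$ is not differentiated. Such
terms are represented by compact operators, because $H^1$ embeds compactly in
$L^2$.

By integration by parts and the usual regularity argument,
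$\ker\mathcal I_{s,\lambda}$ consists of the periodic solutions of
\begin{equation}\label{eq:jacobi}
(P\xi'+Q\xi)'=\trasp Q\xi'+(R+sP+\lambda I)\xi .
\end{equation}
For $s=\lambda=0$ this is the Jacobi equation, that is, the linearization of the
Euler--Lagrange equation along $x$.

\section{Spectral index and Poincar\'e map}\label{sec:index}

\begin{defn}[\cite{PWY21}]
The \emph{spectral index} of $x$ is
\[
\ispec(x)=\spfl\big(\mathcal I_{s,0},\ s\in[0,s_0]\big),
\]
where $s_0>0$ is large.
\end{defn}

Lemma~\ref{lem:large} shows that $\mathcal I_{s,0}$ is non-degenerate for all large
$s$, so the choice of $s_0$ does not matter.

\begin{rem}
In the displayed definition in the first arXiv version of \cite{PWY21}, the term
multiplying $s$ is printed as $\int\langle P\xi',\eta'\rangle$. This is a misprint.
The proof of the main theorem there uses the term $sP$ of \eqref{eq:jacobi}, and so
does the definition given by the same authors in \cite[Section~3.1]{PWY22}. With
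the derivatives, the stable orbit $x=0$ of $L=(v^2-q^2)/2$, for $n=T=1$, would have
index $0$ and would contradict the theorem.
\end{rem}

Let $V=T_{x(0)}M\oplus T_{x(0)}M$. Since $P$ is invertible, each element of $V$ is
the Cauchy datum $(\xi(0),\xi'(0))$ of exactly one solution $\xi$ of
\eqref{eq:jacobi}. We set
\[
\PP_{s,\lambda}\colon V\to V,\quad
\big(\xi(0),\xi'(0)\big)\mapsto\big(\xi(T),\xi'(T)\big),
\qquad\qquad D(s,\lambda)=\det(\PP_{s,\lambda}-I).
\]
Both depend smoothly on $(s,\lambda)$. Passing to Cauchy data gives
\begin{equation}\label{eq:kernel}
\ker\mathcal I_{s,\lambda}\cong\ker(\PP_{s,\lambda}-I).
\end{equation}

\begin{defn}
The \emph{linearized Poincar\'e map} of $x$ is $\PP=\PP_{0,0}$. The orbit is
\emph{linearly stable} if $\PP$ is semisimple with spectrum on the unit circle, and
\emph{linearly unstable} otherwise.
\end{defn}

The substitution $(\xi,\xi')\mapsto(P\xi'+Q\xi,\xi)$ conjugates $\PP$ to the
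Hamiltonian monodromy used in \cite{PWY21}, so the two notions of stability agree.

\section{Three lemmas and proof of the main result}\label{sec:proof}

We compute the sign of $D$ for large $s$, then near a zero, and finally we compare
the two by means of the spectral flow.

\subsection{The determinant for large \texorpdfstring{$s$}{s}}

\begin{lem}\label{lem:large}
For all large $s$ we have $D(s,0)\neq0$ and $\sign D(s,0)=(-1)^n\det A$.
\end{lem}

\begin{proof}
Put $B=P^{-1}(\trasp Q-Q-P')$ and $C=P^{-1}(R-Q')$. After multiplication by
$P^{-1}$, Equation~\eqref{eq:jacobi} with $\lambda=0$ is the case $\theta=1$ of
\begin{equation}\label{eq:theta}
\xi''=s\xi+\theta(B\xi'+C\xi),\qquad\theta\in[0,1].
\end{equation}
Fix $s>\frac14\|B\|_\infty^2+\|C\|_\infty$. A periodic solution of
\eqref{eq:theta} satisfies
\[
0=\int_0^T\langle\xi',\xi\rangle'\,dt
=\int_0^T\big[|\xi'|^2+s|\xi|^2+\theta\langle B\xi'+C\xi,\xi\rangle\big]\,dt
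\geq\Big(s-\tfrac14\|B\|_\infty^2-\|C\|_\infty\Big)\int_0^T|\xi|^2\,dt,
\]
so it is zero. Hence, if $\Phi_\theta\colon V\to V$ denotes the period map of
\eqref{eq:theta}, the continuous function $\theta\mapsto\det(\Phi_\theta-I)$ never
vanishes. Its value at $\theta=1$ is $D(s,0)$, and we compute its sign at
$\theta=0$.

The solutions of $\xi''=s\xi$ are spanned by the fields $e^{\pm\sqrt s\,t}u(t)$
with $u$ parallel. Thus $\Phi_0$ is conjugate to $\rho A\oplus\rho^{-1}A$, where
$\rho=e^{\sqrt s\,T}$. Since $\rho A-I=-\rho A\,\trasp{(\rho^{-1}A-I)}$, we get
\[
\det(\Phi_0-I)=(-\rho)^n\,\det A\,\big[\det(\rho^{-1}A-I)\big]^2 .\qedhere
\]
\end{proof}

\subsection{The determinant near a zero}

\begin{lem}\label{lem:zero}
Fix $(s,\lambda)\in\R^2$ and let $k=\dim\ker(\PP_{s,\lambda}-I)\geq0$.
\begin{itemize}
\item[\textup{(i)}] There is $c\neq0$ such that
$D(s,\lambda+h)=h^k\big(c+o(1)\big)$ as $h\to0$.
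\item[\textup{(ii)}] If $\PP_{s,\lambda}$ has no eigenvalue in $(1,\infty)$ and no
Jordan block of size at least two with eigenvalue $1$, then $c>0$.
\end{itemize}
\end{lem}

\begin{proof}
Put $F(h)=\PP_{s,\lambda+h}-I$ and $K=\ker F(0)$. For $z\in V$, let $\xi_z^h$ be
the solution of \eqref{eq:jacobi} with parameters $(s,\lambda+h)$ and Cauchy datum
$z$. Consider the Wronskian
\[
\langle P\xi'+Q\xi,\eta\rangle-\langle\xi,P\eta'+Q\eta\rangle .
\]
At $t=0$ and at $t=T$ it is the same skew-symmetric form $\omega$ on $V$, applied
to $(\xi,\xi')$ and $(\eta,\eta')$. For $\xi=\xi_z^h$ and $\eta=\xi_w^0$, its
derivative is $h\langle\xi,\eta\rangle$, by \eqref{eq:jacobi} and the symmetry of
$P$ and $R$. If $w\in K$, then $\eta$ is periodic, and integration gives
\begin{equation}\label{eq:green}
\omega\big(F(h)z,w\big)=h\int_0^T\langle\xi_z^h,\xi_w^0\rangle\,dt
\qquad(z\in V,\ w\in K).
\end{equation}
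In particular, $\omega(\rge F(0),K)=0$.

(i) Choose a complement $Y$ of $K$ in $V$, and define $N\colon V\to V$ by
\[
N(w+y)=\lim_{h\to0}\big[h^{-1}F(h)w+F(h)y\big]\qquad(w\in K,\ y\in Y).
\]
The limit exists because $F$ is smooth and $F(0)w=0$. The map in brackets has
determinant $h^{-k}\det F(h)$, so the expansion in (i) holds with $c=\det N$. By
\eqref{eq:green},
\begin{equation}\label{eq:positive}
\omega\big(N(w+y),w\big)=\int_0^T|\xi_w^0|^2\,dt>0\qquad\text{whenever }w\neq0 .
\end{equation}
So $N(w+y)=0$ forces $w=0$. Then $F(0)y=0$, that is, $y\in K\cap Y=\{0\}$. Hence
$c\neq0$.

(ii) By the hypothesis on Jordan blocks we may take $Y=\rge F(0)$. Suppose that
$N(w+y)=r(w+y)$ with $r>0$. The left side of \eqref{eq:positive} is then
$r\omega(w,w)+r\omega(y,w)=0$, so $w=0$. It follows that
$\PP_{s,\lambda}\,y=(1+r)y$, so $y=0$. Together with (i), this shows that the monic
polynomial $\det(rI-N)$ has no root in $[0,\infty)$. Its value at $r=0$ is
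therefore positive, and this value is $(-1)^{2n}\det N=c$.
\end{proof}

\subsection{The determinant and the parity of the spectral flow}

Let $m(s,\lambda)$ be the spectral flow of the forms \eqref{eq:forms} along the
segment from $(0,0)$ to $(s,\lambda)$.

\begin{lem}\label{lem:parity}
The function $\varepsilon=(-1)^m\sign D$ is constant on the open set
$\Omega=\{D\neq0\}\subset\R^2$.
\end{lem}

\begin{proof}
The forms are Fredholm on the whole plane. By (S1), the increment of $m$ between
any two points is thus the spectral flow along the segment joining them. By
\eqref{eq:kernel} and (S2), this is zero for a segment contained in $\Omega$. So
$\varepsilon$ is locally constant on $\Omega$.

Now fix $s$ and let $\lambda$ increase. By Lemma~\ref{lem:zero}(i), the zeros of
$D(s,\cdot)$ are isolated, and across each of them $\sign D$ is multiplied by
$(-1)^k$, where $k=\dim\ker\mathcal I_{s,\lambda}$. Across the same zero $m$
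increases by $k$. This follows from (S2), since
$\partial_\lambda\mathcal I_{s,\lambda}[\xi,\xi]=\int_0^T|\xi|^2\,dt>0$ for
$\xi\neq0$.

Thus every line $\{s\}\times\R$ meets $\Omega$, and $\varepsilon$ takes a single
value $\varepsilon(s)$ on the intersection. By the first paragraph,
$s\mapsto\varepsilon(s)$ is locally constant on $\R$, hence constant.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\lambda>0$ be small. By Lemma~\ref{lem:zero}(i), $D(0,\cdot)$ has no zero in
$(0,\lambda]$, so $m(0,\lambda)=0$ by (S2). By definition, $m(s_0,0)=\ispec(x)$.
Lemma~\ref{lem:parity} gives $\varepsilon(0,\lambda)=\varepsilon(s_0,0)$, and by
Lemma~\ref{lem:large} this reads
\[
\sign D(0,\lambda)=(-1)^{\ispec(x)+n}\det A\qquad\text{for all small }\lambda>0 .
\]
Under (OR) or (NOR) the right side is $-1$. Hence the constant $c$ of
Lemma~\ref{lem:zero} at the point $(0,0)$ is negative. By part (ii) of that lemma,
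$\PP$ has an eigenvalue in $(1,\infty)$, or a Jordan block of size at least two
with eigenvalue $1$. In both cases $x$ is linearly unstable. \qed

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
If $P>0$, then
$\partial_s\mathcal I_{s,0}[\xi,\xi]=\int_0^T\langle P\xi,\xi\rangle\,dt>0$ for
$\xi\neq0$. By (S2), $\ispec(x)=\sum_{s>0}\dim\ker\mathcal I_{s,0}$. This sum
counts, with multiplicity, the negative eigenvalues $-s$ of $d^2\mathbb E(x)$ with
respect to the scalar product $\int_0^T\langle P\xi,\eta\rangle\,dt$. It therefore
equals $\iMor(x)$.
\end{proof}

\appendix
\section{On the properties of the spectral flow used above}\label{sec:sf}

A bounded symmetric bilinear form on a real separable Hilbert space is called
Fredholm when the selfadjoint operator representing it is Fredholm. The spectral
flow assigns an integer to each norm-continuous path $(q_\tau)_{\tau\in[a,b]}$ of
such forms: the net number of eigenvalues that pass from $(-\infty,0)$ to
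$[0,\infty)$. We use the following standard facts \cite{Phi96,RS95,Wat15}.
\begin{itemize}
\item[\textbf{(S1)}] The spectral flow is additive under concatenation of paths,
and invariant under homotopies through Fredholm forms that fix the endpoints.
\item[\textbf{(S2)}] Suppose that the path is $C^1$ and that
$\partial_\tau q_\tau[\xi,\xi]>0$ for every $\tau$ and every nonzero
$\xi\in\ker q_\tau$. Then only finitely many $q_\tau$ are degenerate, and
\[
\spfl\big(q_\tau,\ \tau\in[a,b]\big)=\sum_{a<\tau\leq b}\dim\ker q_\tau .
\]
In particular, a $C^1$ path of non-degenerate forms has spectral flow zero.
\end{itemize}
Property (S2) is the positive definite case of the crossing formula by which the
spectral flow is defined in \cite[Appendix~B]{PWY21}, with the same convention at
the endpoints.

\end{document}
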